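\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\poly}{\operatorname{poly}(n)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Computing the probability of connectivity]{How To Compute The Probability That A Random Graph With A Given Degree Sequence is Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C80, 60C05, 68W20}

\begin{abstract}
Let $G(\cD)$ be uniformly distributed over the simple graphs with degree sequence $\cD=(d(1),\dots,d(n))$. We show that, for every $\cD$, the probability that $G(\cD)$ is connected can be found to within a factor $1\pm\epsilon$ in randomized time polynomial in $n$ and $1/\epsilon$, even when it is exponentially small. The same holds for the number of connected graphs with degree sequence $\cD$, and an exactly uniform such graph can be generated in expected polynomial time. The main step is a dichotomy. Either $G(\cD)$ is connected with inverse polynomial probability, so that a recent sampler for $G(\cD)$ applies, or the connected graphs can be generated by a Markov chain which we introduce and show to be rapidly mixing.
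\end{abstract}

\maketitle

\section{\bf Introduction}

Given positive integers $\cD=(d(1),\dots,d(n))$ with sum $2m$, let $N(\cD)$ count the simple graphs on $\{1,\dots,n\}$ with these degrees, and let $C(\cD)$ count those which are connected. When $N(\cD)>0$ we call $\cD$ \emph{feasible} and write $G(\cD)$ for a uniformly random graph with degree sequence $\cD$. This paper is about
\[
p(\cD)=\mathbf P\{G(\cD)\text{ is connected}\}=C(\cD)/N(\cD).
\]
It is well known that a feasible sequence has $p(\cD)>0$ exactly when $m\ge n-1$. We call such sequences \emph{connectable}. We write $n_i$ for the number of vertices of degree $i$, and call the vertices of degree one \emph{leaves}.

Addario-Berry, Reed and Yuan \cite{ARY} asked for the value of $p(\cD)$, and proved that it tends to one if $n_1=o(\sqrt m)$ and $n_2=o(m)$. With more leaves, the behaviour varies widely. For the degree sequence of a star, $p(\cD)=1$. For $t$ vertices of degree three and $t+2$ leaves, $p(\cD)=(3/4)^{t+o(t)}$. In the second example, sampling $G(\cD)$ polynomially many times is very unlikely to produce even one connected graph. We answer the question algorithmically, for all degree sequences.

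\begin{thm}\label{main}
There is a randomized algorithm which, given any feasible $\cD$ and any $\epsilon\in(0,1)$, runs in time polynomial in $n$ and $1/\epsilon$ and, with probability at least $3/4$, outputs both $p(\cD)$ and $C(\cD)$ to within a factor $1\pm\epsilon$.
\end{thm}

We deduce this from a solution to the problem of generating a random connected graph with given degrees \cite{GMZ,VL,HM}.

\begin{thm}\label{sampler}
There is a randomized algorithm which, given any connectable $\cD$, outputs an exactly uniform connected graph with degree sequence $\cD$ in expected time polynomial in $n$.
\end{thm}

Most of our work goes into the following result, which says that whenever connectivity is a rare event there is a direct way to generate the connected graphs.

\begin{thm}\label{key}
There are a constant $c$ and a randomized procedure with the following properties. Given a connectable $\cD$, the procedure runs in expected polynomial time and either fails or outputs a connected graph with degree sequence $\cD$, each such graph being equally likely. Moreover, for every connectable $\cD$, either
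\begin{enumerate}
\item[(a)] $p(\cD)\ge n^{-c}$, or
\item[(b)] the procedure succeeds with probability at least $n^{-c}$.
\end{enumerate}
\end{thm}

We write $\poly$ for any quantity bounded by a fixed power of $n$. We make no attempt to optimize exponents.

\subsection{Generating $G(\cD)$}
To pass from Theorem \ref{key} to Theorems \ref{main} and \ref{sampler} we use the following recent result.

\begin{thm}[\cite{OAIswitch}]\label{blackbox}
Given any feasible $\cD$, an exact sample of $G(\cD)$ can be generated in expected time polynomial in $n$.
\end{thm}

This is the only result we use without proof which is not classical. It plays no part in the proof of Theorem \ref{key}.

\subsection{Switching and Components With Cycles}
A \emph{switching} replaces edges $ab$ and $cd$ by $ac$ and $bd$, provided the result is simple. Switchings show that only tree components can make $p(\cD)$ very small. Let $N_{r,t}(\cD)$ count the graphs with degree sequence $\cD$ which have $r$ components containing a cycle and $t$ tree components.

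\begin{lem}\label{cycles}
For every $t$ we have $\sum_{r\ge1}N_{r,t}(\cD)\le(3m)^4N_{1,t}(\cD)$. Also $N_{1,1}(\cD)\le m^2N_{1,0}(\cD)$. Hence at most $\poly C(\cD)$ graphs with degree sequence $\cD$ have fewer than two tree components.
\end{lem}

\begin{proof}
Call an edge \emph{cyclic} if it lies on a cycle. Let $G$ be counted by $N_{r+1,t}$, where $r\ge1$, and suppose it has $B$ cyclic edges. Choose a component with $q>0$ cyclic edges, a cyclic edge $ab$ in it, and a cyclic edge $cd$ outside it. Switch on these edges, oriented arbitrarily, and give this choice weight $1/(q(B-q))$. The total weight leaving $G$ is $r+1$. The resulting graph $G'$ is counted by $N_{r,t}$ and also has $B$ cyclic edges.

The choice can be recovered from $G'$, the oriented edge $ac$, and $q$. Indeed, $bd$ is one of the bridges of $G'-ac$ which separate $a$ from $c$. These bridges are cyclic in $G'$ and their sides containing $a$ are nested, so only one of these sides contains exactly $q-1$ cyclic edges of $G'$. Thus the total weight entering $G'$ is at most $2B\sum_{q=1}^{B-1}1/(q(B-q))\le4\log(3m)$. It follows that $(r+1)N_{r+1,t}\le4\log(3m)N_{r,t}$, which gives the first bound.

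For the second, switch an edge of the tree with a cyclic edge. The result is connected, and arises in at most $m^2$ ways.
\end{proof}

\subsection{Previous Results}
Wormald \cite{Wor} and \L uczak \cite{Luc} proved that $p(\cD)\to1$ when the minimum degree is at least three and the maximum degree is small. Federico and van der Hofstad \cite{FH} found the limit of $p(\cD)$ when $n_1=O(\sqrt m)$, under a second moment condition. Gao and Ohapkin \cite{GO} allowed much larger degrees, and \cite{ARY} gives an upper bound on $1-p(\cD)$ which is valid for all sequences. That bound exceeds one once $n_1$ is much larger than $\sqrt m$. For graphs with independent edges, the analogue of Theorem \ref{main} is the approximation scheme for network reliability of Guo and Jerrum \cite{GJ}.

Without the connectivity constraint, Jerrum and Sinclair \cite{JS} solved the generation and counting problems for P-stable degree sequences. The stability hypothesis was removed in 2026 \cite{OAIswitch,OAImatch}; the proof in \cite{OAIswitch} builds on work of Fu, Qin and Wang \cite{FQW} on bipartite graphs. These results yield connected graphs by rejection, in time proportional to $1/p(\cD)$. The algorithm of \cite{OAImatch} works inside an arbitrary host graph, where imposing connectivity would make the problem as hard as finding a Hamilton cycle.

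With the constraint, Taylor \cite{Tay} showed in 1981 that switchings which preserve connectivity link all the connected realizations of $\cD$. The resulting Markov chain was developed into a practical method by Gkantsidis, Mihail and Zegura \cite{GMZ} and by Viger and Latapy \cite{VL}, with the number of steps chosen empirically. Polynomial mixing of a related chain is known for regular graphs, with extensions under further conditions on the degrees \cite{FGMS,CDGH}. Horv\'at and Modes \cite{HM} gave a polynomial time method for all sequences, whose output is not uniform and must be reweighted. Trees can be generated using Pr\"ufer codes, and the diameter of a uniform connected graph with given degrees was bounded by Addario-Berry and Crudele \cite{AC}. We know of no earlier polynomial time algorithm for general $\cD$ for any of the problems in Theorems \ref{main} and \ref{sampler}.

\section{A Proof Outline}\label{outline}

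Fix a connectable $\cD$ and a large absolute constant $K$. The constants implicit in $O(\cdot)$ never depend on $K$. Let $V$ be the set of vertices of degree at least three. Until Section \ref{secdich} we assume that $|V|\ge K^2$. Give each $v\in V$ a set of $d(v)$ labelled half-edges, and let $H=\sum_{v\in V}d(v)$. We shall let the number of leaves vary, so we write $\cD_k$ for the sequence obtained from $\cD$ by changing the number of leaves to $k$.

As in \cite{JPRR}, we suppress the vertices of degree two. A \emph{thread} of a graph is a path, possibly closed, whose interior vertices have degree two and whose ends do not. A thread with both ends in $V$ is recorded by a \emph{link}, which is a pair of half-edges together with a type. If the two half-edges are at the same vertex, the type is \emph{loop}. Otherwise it is \emph{short} (a single edge) or \emph{long} (at least one interior vertex).

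For a set $M$ of disjoint links, let $m_1(M)$ be the number of long links and $m_2(M)$ the number of loops. Let $k(M)=H-2|M|$ be the number of \emph{free} half-edges, meaning those in no link. Set
\[
x=n_2-m_1-2m_2,\qquad s=m_1+m_2+k+6,\qquad \nu=x+s .
\]
We call $M$ a \emph{skeleton} if
\begin{enumerate}
\item[(S1)] no two short links join the same two vertices,
\item[(S2)] $x\ge0$, and
\item[(S3)] no vertex of degree four has two loops, and no two vertices of degree three are joined by three links.
\end{enumerate}
Here and below, the degree of $v$ always means $d(v)$. Every subset of a skeleton is a skeleton. We regard $M$ as a multigraph on $V$.

A connected graph with degree sequence $\cD_k$ and labelled half-edges at $V$ determines a skeleton with $k$ free half-edges. Conversely, we obtain a graph from a skeleton by running a thread from each free half-edge to a leaf and placing the vertices of degree two. Once each long link has received one of these vertices and each loop two, $x$ of them remain. So the number of half-edge labelled graphs obtained from $M$ is
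\begin{equation}\label{count}
k!\,n_2!\,W_0(M),
\end{equation}
where $W_0(M)$ is the number of ways to put $x$ identical objects into $m_1+m_2+k$ boxes. It is more convenient to work with $W(M)=\binom{x+s}{s}$. We have $W_0\le W$, and if $k\ge1$ then $W\le\nu^7W_0$.

Next we relax connectivity. Fix a root $\rho\in V$, and call a loop at a vertex of degree three a \emph{petal}. Say that $M$ is \emph{anchored} if, once the petals are removed, each component contains $\rho$ or a cycle (possibly of length one or two). Equivalently, we can choose distinct non-petal links $p(v)\in M$, for $v\in V\setminus\{\rho\}$, so that $p(v)$ has an end at $v$. Thus being anchored means being a spanning set of a transversal matroid of rank $|V|-1$. A set of links is independent in this matroid if it has no petals and its members can be assigned to distinct ends other than $\rho$. A link $e$ of an anchored $M$ is \emph{removable} if $M-e$ is anchored. Connected skeletons are anchored, and a graph obtained from an anchored skeleton has at most one tree component.

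Put $L=1+2n_2/H$ and $\gamma=L/K$, and give each skeleton the weight
\[
\pi(M)=\gamma^{|M|}W(M).
\]
Adding a link of type $\tau$ to $M$ multiplies the weight by $w_\tau(M)$, where
\begin{equation}\label{rates}
w_{\rm short}=\frac{\gamma s(s-1)}{\nu(\nu-1)},\qquad
w_{\rm long}=\frac{\gamma xs}{\nu(\nu-1)},\qquad
w_{\rm loop}=\frac{\gamma x(x-1)s}{\nu(\nu-1)(\nu-2)}.
\end{equation}
Each of these is at most $w=w(M):=w_{\rm short}+w_{\rm long}=\gamma s/\nu$. Since $s\le2H$ and $\max(s,n_2/2)\le\nu\le2HL$, we have
\begin{equation}\label{wbounds}
\frac{s}{2KH}\le w\le\frac9K .
\end{equation}
Adding or deleting a link changes $w$ by at most a factor of two.

Let $J\ge J_0:=|V|+K+2$, and let $\Omega=\Omega_J$ be the set of anchored skeletons with at most $J$ links. A \emph{birth} is a pair $(M,e)$ with $e\notin M$ and $M,M+e\in\Omega$. Our chain moves from $M$ to $M+e$ at rate $\pi(M+e)/\pi(M)$, and back at rate one. It is reversible with respect to $\pi$. Writing $f_e(M)=f(M+e)-f(M)$, its generator and Dirichlet form are
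\begin{align*}
\cL f(M)&=\sum_{e:\,(M,e)\text{ a birth}}\frac{\pi(M+e)}{\pi(M)}f_e(M)-\sum_{e\in M\text{ removable}}f_e(M-e),\\
\cE(f)&=-\sum_{M\in\Omega}\pi(M)f(M)\cL f(M)=\sum_{\text{births }(M,e)}\pi(M+e)f_e(M)^2 .
\end{align*}
Call $f$ \emph{symmetric} if it is unchanged by permuting the half-edges at each vertex.

\begin{thm}\label{gap}
For every $J\ge J_0$ and every symmetric $f:\Omega_J\to\mathbb R$ with $\sum_M\pi(M)f(M)=0$,
\[
\sum_{M\in\Omega_J}\pi(M)f(M)^2\le O(KH^3)\,\cE(f).
\]
\end{thm}

To prove this we bound $\sum\pi(\cL f)^2$ from below. This is the Bochner method of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}; see \cite{KKO,GJMPPS} for versions for birth and death chains. In those versions every deletion is allowed, and the deletions contribute a copy of $\cE(f)$ which absorbs the errors. Here deletions can obstruct one another, and that term is lost.

In Section \ref{secpairs} we show that the deletions still contribute a sum of squares. This sum includes the term of $\cE(f)$ for each birth whose ends are already firmly attached. We also show that the additions cause an error of only $O(w)$ times each term of $\cE(f)$. In Section \ref{secfirm}, which is the heart of the proof, we transfer the error of an arbitrary birth to births with firmly attached ends, using at most six moves. Section \ref{secmix} completes the proof of Theorem \ref{gap}.

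In Section \ref{secdich} we use Theorem \ref{gap} twice. It shows that the chain mixes rapidly. It also shows that there is no bottleneck at $j$, the number of links corresponding to $\cD$. So, up to a polynomial factor, the skeletons with $j$ links outweigh either all the smaller skeletons or all the larger ones. The first case gives alternative (b) of Theorem \ref{key}. The second gives (a), because joining tree components to the rest of a graph produces a larger skeleton. Section \ref{seccount} deduces Theorems \ref{main} and \ref{sampler}.

\section{Analyzing Pairs of Moves}\label{secpairs}

Let $M$ be anchored. By Hall's theorem, this means that every $U\subseteq V\setminus\{\rho\}$ is met by at least $|U|$ non-petal links. Call $U$ \emph{tight} if it is met by exactly $|U|$ of them. A vertex is \emph{loose} if it lies in a tight set, and \emph{firm} otherwise. Adding links keeps firm vertices firm.

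Choose the links $p(v)$ by some rule depending only on the non-petal links of $M$. The other end of $p(v)$ is the \emph{parent} of $v$. Let $U(v)$ be the set of vertices from which $v$ is reached by moving to the parent zero or more times.

\begin{lem}\label{loose}
Let $M$ be anchored.
\begin{enumerate}
\item[(a)] A link is removable if and only if it is a petal or has no loose end.
\item[(b)] If $v$ is loose then $U(v)$ is the smallest tight set containing $v$. The non-petal links meeting it are the $p(u)$ with $u\in U(v)$.
\item[(c)] Let $M''$ be obtained by adding non-petal links to an anchored $M'\subseteq M$. A loose vertex $v$ of $M$ is firm in $M''$ if and only if an added link meets $U(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Hall's theorem. For (b), let $U\ni v$ be tight. The only non-petal links meeting $U$ are the $p(u)$ with $u\in U$. So $U$ contains every vertex whose parent it contains, and $U(v)\subseteq U$. If one of these links $p(u)$ meets $U(v)$ then $u\in U(v)$, so $U(v)$ is tight.

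For (c), the links of $M\setminus M'$ are removable, so by (a) the set $U(v)$ is still the smallest tight set containing $v$ in $M'$. The tight sets of $M''$ are those of $M'$ which no added link meets.
\end{proof}

A birth $(M,e)$ is \emph{settled} if $e$ is a petal or has no end which is loose in $M$. A \emph{square} is an ordered triple $(M,e,e')$, where $e,e'\notin M$ are distinct and both $M$ and $M+e+e'$ are in $\Omega$. In this case $M+e$ and $M+e'$ are also in $\Omega$. For a function $f$ on $\Omega$, define
\begin{align*}
\sS&=\sum_{\text{squares }(M,e,e')}\pi(M+e+e')\big(f_e(M+e')-f_e(M)\big)^2,\\
\sT&=\sum_{\text{settled births }(M,e)}\pi(M+e)f_e(M)^2,\\
\sR&=\sum_{\text{births }(M,e),\ |M|\le J-2}w(M)\,\pi(M+e)f_e(M)^2 .
\end{align*}
Also let
\[
Q_M=\sum_{e,e'}\left(\frac{\pi(M+e)\pi(M+e')}{\pi(M)}-\pi(M+e+e')\mathbf 1_{[(M,e,e')\text{ is a square}]}\right)f_e(M)f_{e'}(M),
\]
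where $(M,e)$ and $(M,e')$ range independently over the births at $M$.

\begin{lem}\label{bochner}
For every $f$ we have $\sum_M\pi(M)(\cL f(M))^2\ge\sS+\sT+\sum_MQ_M$.
\end{lem}

\begin{proof}
Expand $(\cL f)^2$, and write $\sum'$ for a sum over squares $(M,e,e')$ with weight $\pi(M+e+e')$. The products of two additions give $\sum_MQ_M+\sum' f_e(M)f_{e'}(M)$. An addition and a deletion at the same state always belong to a square, so the mixed products give
\[
-{\sum}'\big(f_e(M)f_{e'}(M+e)+f_{e'}(M)f_e(M+e')\big).
\]
The products of two distinct deletions which can be made together give $\sum'f_e(M+e')f_{e'}(M+e)$. Since $f_e(M+e')-f_e(M)=f_{e'}(M+e)-f_{e'}(M)$, the three primed sums add up to $\sS$.

At each state $X$ there remain the pairs of removable links $e,e'$ for which $e=e'$ or $X-e-e'$ is not anchored. This is an equivalence relation, whose classes $P$ are the series classes of the matroid restricted to $X$. (The dual fact, about parallel classes, underlies the log-concavity results of \cite{ALOV}.) So the remaining terms equal
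\[
\sum_X\pi(X)\sum_P\Big(\sum_{e\in P}f_e(X-e)\Big)^2 .
\]
It now suffices to check that if $(M,e)$ is settled then $e$ is alone in its class in $M+e$. If $M-e'$ is not anchored, then $e'$ is a non-petal link meeting a tight set $U$ of $M$. The link $e$ is a petal or misses $U$, so $e'$ is not removable from $M+e$.
\end{proof}

\begin{lem}\label{additions}
If $f$ is symmetric then $\sum_MQ_M\ge-O(\sR)$.
\end{lem}

\begin{proof}
If $|M|>J-2$ then there are no squares at $M$, so $Q_M\ge0$. Fix $M$ with $|M|\le J-2$. Write $f_e=f_e(M)$ and $w_e=\pi(M+e)/\pi(M)$, and set $E=\sum_ew_ef_e^2$. We must show that $Q_M/\pi(M)\ge-O(w)E$.

Consider an urn with $x$ red and $s$ blue balls. Say that an ordered triple of distinct balls has type short if it begins blue, blue, type long if it begins red, blue, and type loop if it is red, red, blue. Let $\xi,\xi'$ be independent uniform triples. By \eqref{rates}, $w_\tau=\gamma\mathbf P\{\xi\text{ has type }\tau\}$, and adding two links of types $\tau,\tau'$ multiplies the weight by
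\[
w_{\tau\tau'}=\gamma^2\,\mathbf P\{\xi,\xi'\text{ have types }\tau,\tau'\mid\xi\cap\xi'=\emptyset\}.
\]
This is zero when adding the two links would violate (S2). For a vector $z=(z_\tau)$, put $\|z\|^2=\sum w_\tau z_\tau^2$ and $\Delta(z)=\sum(w_\tau w_{\tau'}-w_{\tau\tau'})z_\tau z_{\tau'}$. We claim that
\begin{equation}\label{urn}
-O(\gamma/\nu^2)\|z\|^2\le\Delta(z)\le O(\gamma/\nu)\|z\|^2 .
\end{equation}
To see this, let $\psi(\xi)$ be $\sum_\tau z_\tau\mathbf 1_{[\xi\text{ has type }\tau]}$ minus its mean, so that $\gamma\mathbf E\psi^2\le\|z\|^2$. By inclusion-exclusion,
\[
\Delta(z)=-\gamma^2\,\mathbf E[\psi(\xi)\psi(\xi')\mid\xi\cap\xi'=\emptyset]=\frac{\gamma^2(\theta_1-\theta_2+\theta_3)}{\mathbf P\{\xi\cap\xi'=\emptyset\}},
\]
where $\theta_r=\sum_{|I|=r}\big(\mathbf E[\psi(\xi)\mathbf 1_{[I\subseteq\xi]}]\big)^2$. Cauchy--Schwarz gives $0\le\theta_r\le O(\nu^{-r})\mathbf E\psi^2$, and the denominator is at least $1/20$ as $\nu\ge6$. This proves \eqref{urn}.

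Say that $e$ and $e'$ \emph{conflict} if they share a half-edge or if $M+e+e'$ violates (S1) or (S3). Let $z_\tau$ be the sum of $f_e$ over the births at $M$ of type $\tau$, and write $w_{ee'}$ for $w_{\tau\tau'}$ when $e,e'$ have types $\tau,\tau'$. Then
\[
Q_M/\pi(M)=\Delta(z)+\sum_{e,e'\text{ conflict}}w_{ee'}f_ef_{e'} .
\]
We have $\|z\|^2\le k^2E$ and $\gamma k^2/\nu^2\le\gamma k/\nu\le w$, so $\Delta(z)\ge-O(w)E$. For the sum, write
\[
\mathbf 1_{[e,e'\text{ conflict}]}=|e\cap e'|+\mathbf 1_{[e,e'\text{ are disjoint short links with the same ends}]}+\eta(e,e'),
\]
where $|e\cap e'|$ is the number of common half-edges. We treat the three terms in turn.

For a free half-edge $g$, define $z^g$ like $z$ but using only the links containing $g$. Then $\sum_g\|z^g\|^2\le2kE$, so by \eqref{urn} the first term contributes
\[
\sum_g\Big(\big(\textstyle\sum_\tau w_\tau z^g_\tau\big)^2-\Delta(z^g)\Big)\ge-O(\gamma k/\nu)E\ge-O(w)E.
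\]
The contribution of the second term is nonnegative, as by symmetry $f_e=f_{e'}$ for such links. Finally, $|\eta|\le1$, and $\eta(e,e')=0$ unless $e$ and $e'$ have the same two half-edges or together violate (S3). For each $e$ this leaves $O(1)$ choices of $e'$. Since $w_{ee'}\le2w\min(w_e,w_{e'})$, the third term also contributes at least $-O(w)E$.
\end{proof}

\section{Both Ends of A Link Can Be Made Firm}\label{secfirm}

In this section we prove the following.

\begin{lem}\label{absorb}
For every $f$ we have $\sR\le O(1/K)(\sS+\sT)$.
\end{lem}

To make a loose end $i$ of $e$ firm we add a link meeting $U(i)$. We first choose the half-edge at which this link will start. By Lemma \ref{loose}(b), the links $p(v)$ with $v\in U(i)\setminus\{i\}$ form a spanning tree $T(i)$ of $U(i)$, which we root at $i$, and $p(i)$ is the only other non-petal link meeting $U(i)$. The \emph{depth} of a half-edge is the depth of its vertex in $T(i)$.

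\begin{lem}\label{descent}
Let $(M,e)$ be a birth which is not settled, and let $i$ be a loose end of $e$. There is a random half-edge $g$, at a vertex $u\in U(i)$, whose law depends only on $i$, $e$ and the non-petal links of $M$, such that
\begin{enumerate}
\item[(a)] $g$ lies neither in $e$ nor in a non-petal link of $M$,
\item[(b)] $u$ has at most three neighbours in $M$, and at most one of them is firm, and
\item[(c)] each half-edge of depth $t$ is chosen with probability at most $2^{4-t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a half-edge \emph{available} if it satisfies (a). Call the two half-edges of $e$, and the half-edge of $p(i)$ at the parent's end, \emph{special}. Besides its own end of $p(v)$, each $v\in U(i)$ has at least two half-edges, and each of these is available, is special, or leads to a child in $T(i)$.

Walk down $T(i)$ from $i$. On reaching a vertex with at most one child and an available half-edge, stop and let $g$ be its first available half-edge. At any other vertex, move to a uniformly random child, and fail if there is none. Properties (a) and (b) hold when we stop, since the parent of $i$ is the only possible neighbour of $u$ outside $U(i)$.

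Call a move \emph{forced} if there was only one child. A forced move is made only from a vertex with a special half-edge, so a given vertex of depth $t$ is reached with probability at most $2^{3-t}$. We obtain (c) by conditioning on success, provided that failure has probability at most $1/2$.

Failure occurs only at a vertex with two special half-edges, and there is at most one such vertex. If it is reached with probability more than $1/2$ and the walk fails there, then every move is forced. So $T(i)$ is a path with no available half-edge, and $U(i)$ carries exactly $1+\sum_{v\in U(i)}(d(v)-2)$ special half-edges. If this number is two, then $U(i)=\{i\}$, $d(i)=3$, and one of $e$ and $p(i)$ is a petal. If it is three, then $e$ and $p(i)$ both lie inside $U(i)$ and $M+e$ violates (S3). Both are impossible.
\end{proof}

There are two ways to attach a link at $g$. Let $X$ be a skeleton with a free half-edge $g$ at a vertex $u$, and let $Z$ consist of $u$ and its neighbours in $X$. Let $k_{\rm out}$ be the number of free half-edges outside $Z$ and $k'$ the number not at $u$. Set
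\[
\kappa(X,g)=k_{\rm out}+k'x/\nu .
\]
As $k'\le\nu$, adding or deleting a link with no end at $u$ changes $\kappa$ by $O(1)$.

An \emph{insertion at $g$} adds a short or long link containing $g$, chosen among those for which the result $X'$ is a skeleton with probability proportional to $\pi(X')$. Links to the $k_{\rm out}$ half-edges outside $Z$ cannot violate (S1) or (S3). Nor can long links to the $k'$ half-edges not at $u$, with at most one exception. So the sum of the ratios $\pi(X')/\pi(X)$ is at least $w\max(k_{\rm out},k'x/\nu-1)$. Hence, if $\kappa\ge2$, the probability of obtaining $X'$ is at most
\begin{equation}\label{insertion}
\frac{4}{w(X)\kappa(X,g)}\cdot\frac{\pi(X')}{\pi(X)} .
\end{equation}

Call a link $a\in X$ \emph{usable} if it has no end at $u$ and is a loop, a long link with an end outside $Z$, or a short link with both ends outside $Z$. Write $a=\{h,h'\}$, where $h'$ is outside $Z$ unless $a$ is a loop. The \emph{slide at $g$ along $a$} deletes $a$ and then adds the link $\{g,h\}$, which is short if $a$ is short and long otherwise. The result satisfies (S1) and (S2). It satisfies (S3) for all but at most one $a$.

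\begin{lem}\label{slide}
Fix a skeleton $X'$ and a half-edge $g$. Summing over the skeletons $X$ from which $X'$ is obtained by a slide at $g$, we have
\[
\sum_X\frac{\pi(X)}{1+\kappa(X,g)}=O(\pi(X')).
\]
\end{lem}

\begin{proof}
All these $X$ have the same set $Z$, and each is determined by $h'$, which is free in $X'$. If $a$ is not a loop then $h'$ is outside $Z$ and $\pi(X)=\pi(X')$. If $a$ is a loop then $h'$ is not at $u$, and \eqref{rates} gives $\pi(X)/\pi(X')=x(X')/\nu(X')$. So for any one $X_*$ of these skeletons, $\sum_X\pi(X)/\pi(X')\le\kappa(X_*,g)+O(1)$. Take $X_*$ to minimize $\kappa$.
\end{proof}

The next lemma shows that, whatever the degrees, one of the two operations can be performed in many ways. Let $\sigma(M)=|M|-|V|+1$.

\begin{lem}\label{spare}
In the setting of Lemma \ref{descent}, suppose that $g$ is free in $X=M+e$. There is a set $A\subseteq M$ of usable links such that $M\setminus A$ is anchored and
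\[
\kappa(X,g)+2|A|\ge|V|-17 .
\]
We have $|A|\le\sigma(M)$, and if both ends of $e$ are loose then $|A|\ge\sigma(M)-1$.
\end{lem}

\begin{proof}
By Lemma \ref{descent}(b), $|Z|\le5$. Let $Z_0$ be the set of vertices of $Z$ which are firm in $M$. Then $|Z_0|\le2$, and $|Z_0|\le1$ if both ends of $e$ are loose. Let $F$ be the set of short links of $M$ between $Z_0$ and $V\setminus Z$. For each vertex outside $Z\cup\{\rho\}$ which $F$ meets, choose one link of $F$ there. The chosen links form an independent set $F'$. By (S1), $|F|\le2|F'|+2$, and if $|Z_0|\le1$ then $|F|\le|F'|+1$.

Extend $F'$ to a basis $B\subseteq M$. Let $A$ be $M\setminus(B\cup F)$ with the short and long links inside $Z$ removed. Each link of $M\setminus B$ is removable, so is a petal or has firm ends. There is no petal at $u$, since $u$ carries both $g$ and an end of $p(u)$. Hence the links of $A$ are usable. Clearly $|A|\le|M\setminus B|=\sigma(M)$. If $|Z_0|\le1$ then no short or long link of $M\setminus B$ lies inside $Z$, so $|A|\ge\sigma(M)-1$.

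The number of half-edges outside $Z$ which are used by $M$ is at most
\[
2|B\setminus F|+|F|+2|A|\le2(|V|-1-|F'|)+2|F'|+2+2|A|=2|V|+2|A|.
\]
There are at least $3(|V|-5)$ half-edges outside $Z$, and $e$ uses at most two. So $k_{\rm out}\ge|V|-17-2|A|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{absorb}]
We use a path and congestion argument in the style of \cite{JS}. Fix $e$. From each birth $(M,e)$ with $|M|\le J-2$ we construct a random \emph{route}. This is a sequence of births $(M',e)$, each differing from the previous one by a single link, which ends at a settled birth. If $(M,e)$ is settled, the route stays there.

Otherwise, choose a half-edge for each loose end of $e$ independently, as in Lemma \ref{descent}. (A loop has one end.) Delete any petals containing the chosen half-edges, and call the result $M_0$. Name the loose ends $i_r$ and their half-edges $g_r$, and set $\kappa_r=\kappa(M_0+e,g_r)$, numbering them so that $\kappa_1\ge\kappa_2$ if there are two. Let $A_r$ be given by Lemma \ref{spare} for $M_0$ and $g_r$, and write $\sigma=\sigma(M_0)$ and $w=w(M_0)$. Note that
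\begin{equation}\label{either}
\text{if }\kappa_r<|V|/4\text{ then }\sigma\ge|A_r|\ge|V|/4 .
\end{equation}

\emph{Step 1.} If $\kappa_1\ge|V|/4$, perform an insertion at $g_1$ in $M_0+e$. Otherwise slide at $g_1$ along a link $a\in A_1$, chosen uniformly subject to two conditions: the result is a skeleton, and any firm end of $e$ is still firm in $M_0-a$. Call the result $M_1+e$.

The second condition excludes at most one link. Indeed, take a basis $B\subseteq M_0\setminus A_1$. If $v\ne\rho$ is firm in $M_0$, then some non-petal link $b\in M_0\setminus B$ meets the smallest tight set of $B$ containing $v$, and so $v$ is firm in $B+b$.

\emph{Step 2.} This is performed only if $i_2$ exists and is loose in $M_1$. In this case the new link misses $U(i_2)$, and the deleted link, being removable, has no end at the vertex of $g_2$. So $g_2$ is still free, its set $Z$ is unchanged, and $\kappa(M_1+e,g_2)=\kappa_2+O(1)$. If $\sigma<K$, perform an insertion at $g_2$. Otherwise slide at $g_2$ along a link of $A_2\cap M_1$, chosen uniformly subject to two conditions: the result is a skeleton, and $M_0$ stays anchored when the links deleted in both steps are removed. Call the result $M_2+e$.

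By basis exchange, $M_0-a$ contains a basis with at most one link of $A_2$. So at most three links of $A_2$ are excluded, while $|A_2|\ge\sigma-1\ge K-1$. Two insertions are made only if $\sigma<K$, and then $|M_2+e|\le J_0$. Thus every term of the route is a birth. By Lemma \ref{loose}(c), the last one is settled.

Write $X_r=M_r+e$. If Step $r$ is an insertion, let $c_r=1/(w\kappa_r)$ and $\beta_r=1$. If it is a slide, let
\[
c_r=\frac{1+\kappa_r}{|A_r|},\qquad\beta_r=\frac{\pi(X_{r-1})}{(1+\kappa(X_{r-1},g_r))\,\pi(X_r)} .
\]
By \eqref{either}, insertions are made only when $\kappa_r\ge|V|/4$, so \eqref{insertion} applies to them. In both cases, the conditional probability of the outcome of Step $r$ is therefore
\begin{equation}\label{step}
O(c_r\beta_r)\,\pi(X_r)/\pi(X_{r-1}).
\end{equation}
By Lemma \ref{slide}, for fixed $X_r$ and $g_r$ the sum of $\beta_r$ over all possible $X_{r-1}$ is $O(1)$.

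\begin{claim}\label{cost}
We have $wc_1=O(1/K)$, and if Step 2 is performed then $wc_1c_2=O(1/K)$.
\end{claim}

\begin{proof}
If Step 1 is an insertion then $wc_1=1/\kappa_1\le4/|V|$. If it is a slide then $c_1=O(1)$ by \eqref{either}, and $w\le9/K$.

If Step 2 is a slide then $c_2=O((1+\kappa_1)/\sigma)$, because $\kappa_2\le\kappa_1$. After an insertion this gives $wc_1c_2=O(1/\sigma)=O(1/K)$. After a slide, \eqref{either} gives $c_2=O(1)$.

If Step 2 is an insertion then $\sigma<K$. By \eqref{either}, $\kappa_1,\kappa_2\ge|V|/4$, and Step 1 was also an insertion. Moreover $k(M_0)\ge H-2(|V|+K)\ge H/4$, so $w\ge1/(8K)$ by \eqref{wbounds}. Hence $wc_1c_2=O(K/|V|^2)=O(1/K)$.
\end{proof}

\begin{claim}\label{find}
Given $M_r$, $i_r$ and $t$, there are $O(1)$ possibilities for a half-edge $g_r$ of depth $t$.
\end{claim}

\begin{proof}
Consider any route leading to $M_r$, and let $P$ be the path in $T(i_r)$ from $i_r$ to the vertex of $g_r$. Let $\Gamma$ be the multigraph formed by the non-petal links of $M_r$ whose ends are firm in $M_r$. By Lemma \ref{loose}(c) the vertices of $P$ are firm in $M_r$, so $P\subseteq\Gamma$. The link containing $g_r$ is removable, so it is also in $\Gamma$.

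A link of $\Gamma$ which meets $P$ but is not on $P$ is either $p(i_r)$, or one of the at most two added links, or $p(v)$ for a child $v\notin P$ of a vertex of $P$. In the last case $v$ has become firm, so the subtree of $T(i_r)$ at $v$ contains an end of an added link or the parent of $i_r$. These subtrees are disjoint, so there are at most five such $v$. Altogether the links of $\Gamma$ not on $P$ have at most $11$ half-edges at vertices of $P$.

Hence a non-backtracking random walk on $\Gamma$ started at $i_r$ follows $P$ and then leaves through $g_r$ with probability at least $2^{-11}$. The law of this walk depends only on $M_r$ and $i_r$, so there are at most $2^{11}$ possibilities.
\end{proof}

Give the route from $(M,e)$ mass $w(M)\pi(M+e)$. It has at most five \emph{stages}: the start, and the moments after each petal deletion and after each step. The \emph{load} of $(M',e)$ at a stage is the expected total mass of the routes which are at $(M',e)$ at that stage. We show that it is $O(1/K)\pi(M'+e)$.

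Consider first a stage before Step 1. Given $M'$ and the chosen half-edges, there are at most four possibilities for $M$. Each has $w(M)\pi(M+e)=O(w(M')\pi(M'+e))$, and the half-edges have the same law for $M$ as for $M'$. So the load is $O(w(M'))\pi(M'+e)$, as required. The same argument shows that, at the cost of a constant factor, we may treat the routes as starting at $M_0$ with mass $w\pi(X_0)$.

Now fix $X_1$. After summing over the half-edge chosen for the other end, Lemma \ref{descent}(c), \eqref{step} and Claim \ref{cost} bound the load after Step 1 by
\[
O(1/K)\,\pi(X_1)\sum_{i_1,t_1,g_1}2^{-t_1}\sum_{X_0}\beta_1 ,
\]
where $t_r$ denotes the depth of $g_r$. Similarly, for fixed $X_2$ the load after Step 2 is at most
\[
O(1/K)\,\pi(X_2)\sum_{i_2,t_2,g_2}2^{-t_2}\sum_{X_1}\beta_2\sum_{t_1,g_1}2^{-t_1}\sum_{X_0}\beta_1 .
\]
Working from the inside out, each of these sums is $O(1)$, by Lemma \ref{slide} and Claim \ref{find}.

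A route makes at most six moves, each of which crosses a square. By Cauchy--Schwarz, $f_e(M)^2$ is at most seven times the sum of the final value of $f_e^2$ and the squared increments of $f_e$ along the route. If a route passes between $(M',e)$ and $(M'+e',e)$, in either direction, then it is at $(M'+e',e)$ at one of its stages. So the expected mass crossing the square $(M',e,e')$ is $O(1/K)\pi(M'+e+e')$. The expected mass ending at a settled birth $(M',e)$ is $O(1/K)\pi(M'+e)$. Summing over $e$ proves the lemma.
\end{proof}

\section{The Chain Mixes Rapidly}\label{secmix}

\begin{lem}\label{irreducible}
The chain on $\Omega_J$ is irreducible.
\end{lem}

\begin{proof}
Adding a short link between non-adjacent vertices never violates (S1)--(S3). From any state, delete links until a basis remains. The component of $\rho$ is now a tree and the others are unicyclic. As all degrees are at least three, each component has a free half-edge. Join a unicyclic component to that of $\rho$ by a short link, and delete a link of its cycle. Repeating this gives a spanning tree. Joining two of its end-vertices gives a connected skeleton with a unique cycle, of length at least three.

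Suppose this cycle does not span $V$. Choose consecutive vertices $v,v'$ on it such that the tree hanging from $v$ is non-trivial. Let $u\ne v$ be an end-vertex of that tree, and let $u'$ be a vertex with a free half-edge in the possibly trivial tree hanging from $v'$. Adding a short link $uu'$ and deleting $vv'$ lengthens the cycle. So we can reach a Hamilton cycle on $V$.

Any link of a Hamilton cycle can be deleted and replaced by a short link with the same ends. Each vertex has a free half-edge, so in this way we can also change the half-edges in use at will. Finally, the cycle $v_1v_2v_3\cdots v_\ell$ becomes $v_2v_1v_3\cdots v_\ell$ if we delete $v_\ell v_1$, add $v_1v_3$, delete $v_2v_3$ and add $v_2v_\ell$. Hence all the Hamilton cycles communicate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $f$ be symmetric. For $K$ sufficiently large, Lemmas \ref{bochner}, \ref{additions} and \ref{absorb} give
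\[
\sum_M\pi(M)(\cL f(M))^2\ge\tfrac12(\sS+\sT)\ge\tfrac14(\sS+\sR).
\]
By \eqref{wbounds}, the births with $|M|\le J-2$ contribute at most $KH\sR$ to $\cE(f)$. If $|M|=J-1$, choose a removable $a\in M$ and use
\[
f_e(M)^2\le2\big(f_e(M)-f_e(M-a)\big)^2+2f_e(M-a)^2 .
\]
There are at most $H^2$ links, and adding one never increases $\pi$. So these births contribute at most $2\sS+2KH^3\sR$. Therefore $\cE(f)\le O(KH^3)\sum\pi(\cL f)^2$.

The self-adjoint operator $-\cL$ preserves the symmetric functions. Applying the last inequality to its symmetric eigenfunctions shows that their non-zero eigenvalues are $\Omega(1/(KH^3))$. By Lemma \ref{irreducible}, only the constants have eigenvalue zero.
\end{proof}

\section{One of The Two Methods Always Works}\label{secdich}

Let $C_k=C(\cD_k)/k!$, with $C_k=0$ for $k<0$. We first bound the number of all graphs with degree sequence $\cD$ by the numbers of connected graphs with fewer leaves.

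\begin{lem}\label{trees}
If $V\ne\emptyset$ then $\displaystyle\frac{N(\cD)}{n_1!}\le\poly\sum_{r\ge0}\frac{(4L)^r}{r!}\,C_{n_1-2r}$.
\end{lem}

\begin{proof}
We first show that a uniformly random graph among those counted by $N_{1,t}(\cD_k)$ has on average at most $2kL$ edges outside its $2$-core. These edges lie on at most $2k$ threads, because the trees formed by these threads branch at each vertex of $V$ outside the $2$-core.

Label the half-edges at $V$, and condition on the ends of all the threads and on any component which is a cycle. The vector of thread lengths is then uniform among those giving a simple graph. A thread outside the $2$-core can have any positive length, and lengthening a thread preserves simplicity. So whenever a thread outside the $2$-core is longer than another thread, their lengths can be exchanged. Its expected length is therefore at most that of every other thread. There are at least $H/2$ threads, so this expectation is at most $1+2n_2/H=L$, as required.

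Now let $t\ge2$ and consider a graph counted by $N_{1,t}(\cD_k)$. Choose a leaf in a tree component and a leaf outside that component. There are at least $t(k-1)$ such ordered pairs. Delete both leaves, join their neighbours, and relabel the other leaves in order. The result is counted by $N_{1,t-1}(\cD_{k-2})$, and the new edge lies outside its $2$-core. To reverse this we choose that edge, its orientation, and two labels. Hence
\[
t(k-1)N_{1,t}(\cD_k)\le4(k-2)L\cdot k(k-1)\,N_{1,t-1}(\cD_{k-2}),
\]
and so $N_{1,t}(\cD_k)/k!\le(4L/t)\,N_{1,t-1}(\cD_{k-2})/(k-2)!$. Iterating, and then using the second bound of Lemma \ref{cycles}, we obtain for all $t\ge1$ that
\[
\frac{N_{1,t}(\cD)}{n_1!}\le m^2\,\frac{(4L)^{t-1}}{t!}\,C_{n_1-2(t-1)} .
\]
The graphs counted by $N_{1,0}(\cD)$ are connected, and so is any forest with degree sequence $\cD$, since $m\ge n-1$. The first bound of Lemma \ref{cycles} completes the proof.
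\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
If $n_1=0$ there are no tree components, so (a) holds by Lemma \ref{cycles} and the procedure may simply fail. Assume that $n_1\ge1$. If $V=\emptyset$ we output a uniformly random path with the given ends. Otherwise each connected graph with degree sequence $\cD$ has $j=(H-n_1)/2\ge|V|-1$ links.

If $|V|<K^2$ we ignore (S3). Up to permutations of the half-edges at each vertex, a set of disjoint links is specified by boundedly many multiplicities. So there are $\poly$ orbits, whose sizes are explicit ratios of factorials. We choose a connected set $M$ of $j$ links satisfying (S1) and (S2) with probability proportional to $W_0(M)$, and output a uniform graph obtained from it. By \eqref{count} this is uniform, and (b) holds.

From now on $|V|\ge K^2$. Let $\Pi_i$ be the total weight of the anchored skeletons with $i$ links, and put $\Lambda=\prod_{v\in V}d(v)!/n_2!$. By \eqref{count}, the bounds relating $W$ to $W_0$, and the last statement of Lemma \ref{cycles},
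\begin{equation}\label{levels}
\Pi_i\ge\Lambda\gamma^iC_{H-2i}\quad\text{for all }i,\qquad\Pi_j\le\poly\Lambda\gamma^jC_{n_1}.
\end{equation}

We now describe the procedure. Let $J=\max(j,J_0)$. Starting from a spanning path of short links, run the lazy chain $I+\cL/(4H^2)$ on $\Omega_J$, and let $M$ be the final state. If $M$ is connected and $|M|=j$, then with probability $W_0(M)/W(M)$ output a uniform graph obtained from $M$, forgetting the half-edge labels. In all other cases fail. If $M$ were stationary then, by \eqref{count}, all connected graphs would be equally likely, and the probability of success would be
\begin{equation}\label{success}
\Lambda\gamma^jC_{n_1}\Big/\sum_{i\le J}\Pi_i .
\end{equation}

The law of the output depends only on the orbit of $M$. By Theorem \ref{gap}, the chain on orbits has spectral gap at least $1/\poly$, and each orbit has stationary probability at least $e^{-\poly}$. So after $\poly\log(1/\eta)$ steps, the probability $q(G)$ of outputting each $G$ is within a factor $1\pm\eta$ of its ideal value. We remove this error as in \cite{GLMP,OAIswitch}. Retain the output $G$ with probability $\min_{G'}q(G')/q(G)$, which is at least $1-2\eta$. To do so we need to compute the values $q(G')$ only with probability $2\eta$, and this takes time $e^{\poly}(\log(1/\eta))^{O(1)}$ by powering the transition matrix. With $\log(1/\eta)$ a large enough power of $n$, the output is exactly uniform and the expected time is polynomial.

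It remains to prove that (a) or (b) holds. Let $\Pi_-=\sum_{i\le j}\Pi_i$ and $\Pi_+=\sum_{i>j}\Pi_i$. Apply Theorem \ref{gap} on $\Omega_H$, which consists of all anchored skeletons, to the centred indicator of $|M|>j$. Its Dirichlet form is at most $H^2\Pi_j$, so
\[
\tfrac12\min(\Pi_-,\Pi_+)\le\frac{\Pi_-\Pi_+}{\Pi_-+\Pi_+}\le\poly\Pi_j .
\]

Suppose first that $\Pi_-\le\poly\Pi_j$. An anchored skeleton with at least $|V|$ links has a removable link, so $\Pi_{i+1}\le H^2\Pi_i$ for $i\ge j$. As $J-j\le K+3$, we get $\sum_{i\le J}\Pi_i\le\poly\Pi_j$. By \eqref{levels} and \eqref{success}, (b) holds.

Otherwise $\Pi_+\le\poly\Pi_j$. Then \eqref{levels} gives $\gamma^rC_{n_1-2r}\le\poly C_{n_1}$ for all $r\ge0$. Since $L=K\gamma$, Lemma \ref{trees} yields $N(\cD)\le\poly e^{4K}C(\cD)$, and (a) holds.
\end{proof}

\section{Generating and Counting}\label{seccount}

\begin{proof}[Proof of Theorem \ref{sampler}]
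In each round, sample $G(\cD)$ by Theorem \ref{blackbox} and output it if it is connected. If it is not, run the procedure of Theorem \ref{key}. A round succeeds with probability at least $n^{-c}$, and given success its output is uniform. Repeat until a round succeeds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\cD$ is connectable. Following \cite{JVV}, we express $N(\cD)$ and $C(\cD)$ through polynomially many ratios. Each ratio will be at least $1/\poly$, and will be the mean of a $[0,1]$-valued variable which we can sample. So polynomially many samples estimate all of them well enough, and Markov's inequality converts the expected time into a fixed time bound.

We begin with $N(\cD)$, allowing degrees to be zero. (This part also follows from \cite{OAImatch}.) Let $u\ne v$ satisfy $d(u)\ge d(v)$, and form $\cD^+$ by increasing $d(u)$ and decreasing $d(v)$ by one. In $G(\cD)$, let $a$ count the other vertices adjacent to $u$ but not $v$, and $b$ those adjacent to $v$ but not $u$. Counting the ways to move an edge from $v$ to $u$, and back, gives
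\[
N(\cD^+)/N(\cD)=\mathbf E\big[b/(a+1)\big],
\]
where $b\le a$. If $N(\cD)>1$ then every realization admits a switching \cite{Hav}, and so has $b\ge1$ for some pair $u,v$. Hence the ratio is at least $n^{-3}$ for some pair. By sampling we find a pair for which it is at least $n^{-3}/2$, and pass to $\cD^+$. This increases the sum of the squares of the degrees. So within $n^3$ repetitions we reach a sequence with only one realization, which we recognize because it admits no switching.

We turn to $C(\cD)$. Suppose that $n\ge3$ and $u$ is a leaf, and let $v$ have maximum degree. Form $\cD'$ by deleting $u$ and decreasing $d(v)$ by one. Then $C(\cD')/C(\cD)$ is the probability that $uv$ is an edge of a uniform connected graph, which we can sample by Theorem \ref{sampler}. We claim that it is at least $1/(n^2+1)$.

Consider a connected graph in which $u$ is adjacent to some $y\ne v$. As $d(v)\ge d(y)$, there is a neighbour $z\ne y$ of $v$ which is not adjacent to $y$. We may assume that $vz$ is not a bridge separating $v$ from $y$, since otherwise any other neighbour of $v$ will do. Replacing $uy$ and $vz$ by $uv$ and $yz$ gives a connected graph, and each graph arises in at most $n^2$ ways. This proves the claim.

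Repeating this, we reach a single edge or a connectable sequence $\cD^*$ with no leaves. In the second case $p(\cD^*)\ge1/\poly$ by Lemma \ref{cycles}, so we can estimate $C(\cD^*)=p(\cD^*)N(\cD^*)$ by sampling $G(\cD^*)$. This gives $C(\cD)$, and dividing by $N(\cD)$ gives $p(\cD)$.
\end{proof}

\section{A Remark on What Remains}

Our chain changes the number of leaves as it runs, and we have not shown that Taylor's chain, which keeps all degrees fixed, mixes rapidly for every connectable sequence. Also, Theorem \ref{main} gives the probability that $G(\cD)$ is \emph{disconnected} only up to an additive error. A multiplicative approximation would in particular decide whether $\cD$ has a disconnected realization, a problem whose complexity is listed as open in \cite{HM}.

\end{document}
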